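\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Non-quasi-$F$-split inseparable covers of affine space]{Non-quasi-$F$-split canonical fourfolds as inseparable covers of affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}
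\subjclass[2020]{14E30, 13A35}
\keywords{quasi-$F$-split, canonical singularities, inseparable covers}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Takamatsu and Yoshikawa that, in each positive characteristic, some $\Q$-factorial canonical Gorenstein affine fourfold fails to be quasi-$F$-split.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in positive characteristic is whether the singularities of the minimal model program admit some form of Frobenius splitting once the characteristic $p$ is large.
For klt surfaces, $F$-purity holds as soon as $p>5$ \cite{Hara}.
For threefolds there is no such bound, even among $\Q$-factorial canonical singularities \cite{CTW}.
A bound reappears when $F$-purity is weakened to Yobuko's quasi-$F$-splitting \cite{Yobuko}: this property holds for all $\Q$-factorial klt threefold singularities when $p>41$ \cite{KTTWYY}.
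See \cite{Survey} for a survey.

Takamatsu and Yoshikawa \cite[Theorem~A]{TYa} showed that no such bound exists for fourfolds.
The purpose of this paper is to prove their theorem directly from the definitions.

\begin{theoremA}[Theorem~\ref{main}]\label{intro}
Over any algebraically closed field $k$ of characteristic $p>0$, there is an affine fourfold which is $\Q$-factorial, canonical and Gorenstein, but not quasi-$F$-split.
It can be taken to be a hypersurface
\[
t^p=q(x,y)+q(z,w)
\]
in $\A^5_k$, where $q$ is a binary form.
\end{theoremA}

\noindent
The examples in \cite{TYa} are modeled on the threefolds of \cite[Section~5]{CTW}.
They are defined by $f+t^{4p^9+1}$, where $f$ is the equation of a suitable supersingular quartic K3 surface.
The choice of $f$ there splits into four cases.
One of them rests on results of Jang, Ogus, Ito and Bhatt--Singh on K3 surfaces and Hasse invariants, and the case $p=2$ requires a computation modulo $(x^{512},y^{512},z^{512},w^{512})$.
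Quasi-$F$-splitting is then excluded by the Fedder-type criterion of \cite{KTY}.
Canonicity is read off from a chain of $p^9$ blowups, and $\Q$-factoriality is carried down this chain by the relative semi-ampleness theorem of \cite{CT}.

We keep from \cite{CTW} and \cite{TYa} the idea of adding a power of $t$ to a homogeneous polynomial $f$, but we use none of the results just listed.
As in \cite{CTW}, we consider the exponent $p$.
The hypersurface $t^p=f$ is then a purely inseparable cover of $\A^4$, so its $\Q$-factoriality is immediate.
Moreover, $f$ is a $p$-th power on the cover.
This determines the value of any quasi-$F$-splitting on the Teichm\"uller lift of $f^{p-1}$, and a few lines of Witt vector arithmetic show that this value is impossible.
Canonicity follows by writing the canonical form as a multiple of a logarithmic form, with no resolution of singularities.
Finally, a single choice of $f$ covers all odd primes, and for $p=2$ we take a quintic in place of a quartic.

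\begin{example}[Notation~\ref{not-f}]
For $p=2$, our fourfold is
\[
t^2=x^5+y^5+z^5+w^5.
\]
For odd $p$, it is
\[
t^p=xy(x+y)(x+\lambda y)+zw(z+w)(z+\lambda w),
\]
where $\lambda$ is any root of the Deuring polynomial.
\end{example}

\begin{remark}
For odd $p$, the failure of quasi-$F$-splitting was already known for $t^p=f$ whenever $f$ is a quartic with $f^{p-2}\in(x^p,y^p,z^p,w^p)$; see \cite[Corollary~4.19]{KTY} and \cite[Proposition~2.8]{TYa}.
An extension in terms of Artin invariants is given in \cite[Theorem~C]{TYb}.
Our contribution to this step is a direct proof.
The sources of the other ingredients are recorded in Remarks~\ref{rem-f} and~\ref{rem-witt}.
\end{remark}

\section{Construction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$.
If $\m$ is the ideal generated by the variables of a polynomial ring, then $\m^{[p^i]}$ denotes the ideal generated by their $p^i$-th powers.

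\begin{notation}\label{not-f}
If $p=2$, put $q(x,y):=x^5+y^5$.
If $p=2e+1$ is odd, choose a root $\lambda\in k$ of the Deuring polynomial
\[
H(T):=\sum_{i=0}^{e}\binom{e}{i}^2T^i,
\]
which is monic of degree $e\geq 1$, and put $q(x,y):=xy(x+y)(x+\lambda y)$.
In both cases, put
\[
f:=q(x,y)+q(z,w)\in k[x,y,z,w].
\]
The degree of $f$ is $5$ or $4$ respectively, so it is prime to $p$.
\end{notation}

\begin{proposition}\label{const-f}
The polynomial $f$ of Notation~\ref{not-f} has the following properties.
\begin{enumerate}
\item The only common zero of its partial derivatives is the origin.
\item If $p$ is odd, then $f^{p-2}\in(x^p,y^p,z^p,w^p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The form $q$ has no repeated linear factor.
This is clear for $p=2$.
For odd $p$ it holds because $H(0)=1$ and $H(1)=\binom{p-1}{e}\neq 0$, so that $\lambda\neq 0,1$.
By Euler's formula, a common zero of $\partial q/\partial x$ and $\partial q/\partial y$ in $\mathbb{P}^1$ would be a multiple zero of $q$.
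Hence these two derivatives vanish simultaneously only at $x=y=0$, and the same applies to the variables $z,w$.

(2) The form $q^e$ has degree $2p-2$, and the only monomial of this degree outside $(x^p,y^p)$ is $x^{p-1}y^{p-1}$.
Its coefficient in $q^e$ equals the coefficient of $x^ey^e$ in $(x+y)^e(x+\lambda y)^e$, which is $H(\lambda)=0$.
Thus $q^e\in(x^p,y^p)$.
Since $p-2=2e-1$, the binomial theorem gives
\[
f^{p-2}\in\bigl(q(x,y)^e,\ q(z,w)^e\bigr)\subseteq(x^p,y^p,z^p,w^p).\qedhere
\]
\end{proof}

\begin{remark}\label{rem-f}
The computation of $q^e$ is the classical computation of the Hasse invariant of the Legendre family \cite[Theorem~V.4.1]{Silverman}.
Pagi \cite{Pagi} uses it in exactly this form to find the $F$-pure thresholds of binary quartics.
Quartic surfaces given by a sum of two binary forms are also classical (see, for instance, \cite{Inose}).
The Fermat and Schur quartics, used in \cite{TYa} for $p\equiv 3\pmod 4$ and for $p=5$, are of this shape.
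\end{remark}

\begin{notation}\label{not-witt}
For an $\F_p$-algebra $B$, let $W(B)$ be its ring of Witt vectors, with Frobenius $F$, Verschiebung $V$ and multiplicative Teichm\"uller lift $b\mapsto[b]$.
We use only the following standard facts \cite[Chapter~0, \S1]{Illusie}.
The projection $W(B)\to B$, $\alpha\mapsto\alpha_0$, is a ring homomorphism with kernel $VW(B)$, and
\begin{gather*}
F[b]=[b]^p,\qquad FV=VF=p,\\
V(F(\alpha)\beta)=\alpha V(\beta),\qquad V(\alpha)V(\beta)=pV(\alpha\beta).
\end{gather*}
If $B$ is reduced, then $W(B)$ has no $p$-torsion.
Since $k$ is perfect, $W(k)/pW(k)=k$.

By definition \cite{Yobuko}, if $\Spec B$ is quasi-$F$-split, then for some $n\geq1$ there is a $W_n(B)$-linear map $F_*W_n(B)\to B$ whose composite with $F$ is the projection $W_n(B)\to B$.
Composing it with the truncation $W(B)\to W_n(B)$ gives an additive map $\psi\colon W(B)\to B$ such that
\begin{equation}\label{eq-psi}
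\psi(1)=1,\qquad \psi([b]^p\beta)=b\,\psi(\beta)\quad\text{for all } b\in B,\ \beta\in W(B).
\end{equation}
\end{notation}

\begin{proposition}\label{non-qfs}
Let $A:=k[x_1,\ldots,x_N]$, $\m:=(x_1,\ldots,x_N)$ and $f\in\m$.
Suppose that either
\begin{enumerate}
\item $p$ is odd and $f^{p-2}\in\m^{[p]}$, or
\item $p=2$ and $f\in\m^{[4]}$.
\end{enumerate}
Then $R:=A[t]/(t^p-f)$ is not quasi-$F$-split.
\end{proposition}

\begin{proof}
It suffices to prove that
\begin{equation}\label{eq-key}
[f]^{p-1}\in J:=\bigl(p,[x_1]^p,\ldots,[x_N]^p\bigr)\subseteq W(A).
\end{equation}
Indeed, an additive map $\psi\colon W(R)\to R$ satisfying \eqref{eq-psi} sends $JW(R)$ into $\m R$.
So \eqref{eq-key} would give
\[
t^{p-1}=\psi\bigl([t^{p-1}]^p\bigr)=\psi\bigl([f]^{p-1}\bigr)\in\m R,
\]
which is false because $R/\m R=k[t]/(t^p)$.

First, consider case (1).
The projection $W(A)/pW(A)\to A$ is a homomorphism of $k$-algebras, and its kernel has square zero because $V(\alpha)V(\beta)=pV(\alpha\beta)$.
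It has a $k$-algebra section $s$, defined by $s(x_i)=[x_i]$.
Hence, in $W(A)/pW(A)$, we have $[f]=s(f)+\varepsilon$ with $\varepsilon^2=0$, and so
\[
[f]^{p-1}=s(f^{p-2})\bigl(s(f)+(p-1)\varepsilon\bigr).
\]
By assumption, $s(f^{p-2})$ lies in the ideal generated by the elements $s(x_i^p)=[x_i]^p$.
This proves \eqref{eq-key}.

Next, consider case (2).
Write $f=\sum_j M_j$, where each $M_j$ is divisible by the fourth power of a variable.
Then the elements
\[
\sigma:=\sum_j[M_j],\qquad \tau:=\sum_{j<l}[M_j][M_l]
\]
lie in the ideal $I:=(2,[x_1]^4,\ldots,[x_N]^4)$ of $W(A)$, and $\sigma^2=F(\sigma)+2\tau$.
Since $\sigma$ projects to $f$, we can write $[f]=\sigma+V(\gamma)$ with $\gamma\in W(A)$.
The identity $F[f]=[f]^2$ now reads
\[
F(\sigma)+2\gamma=F(\sigma)+2\tau+2\sigma V(\gamma)+2V(\gamma^2).
\]
As $W(A)$ has no $2$-torsion, it follows that
\[
\gamma=\tau+\sigma V(\gamma)+V(\gamma^2).
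\]
The last term is divisible by $2$: writing $\gamma=[a]+V(\beta)$, we get $\gamma^2\equiv[a]^2$, and hence $V(\gamma^2)\equiv VF[a]=2[a]$, modulo $2W(A)$.
Therefore $\gamma\in I$.
Finally, $V(I)\subseteq J$, because $V([x_i]^4\alpha)=[x_i]^2V(\alpha)$ for all $\alpha$.
Thus $[f]=\sigma+V(\gamma)\in J$, which is \eqref{eq-key}.
\end{proof}

\begin{remark}\label{rem-witt}
Both cases of Proposition~\ref{non-qfs} can also be deduced from the Fedder-type criterion \cite[Theorem~A]{KTY}.
The idea of comparing $[f]$ with the sum of the Teichm\"uller lifts of its terms comes from that paper, where it underlies the operator $\Delta_1$.
A section like $s$ is used in \cite[Section~3]{Yoshikawa}.
\end{remark}

\begin{theorem}[Theorem~\ref{intro}]\label{main}
Let $f$ be as in Notation~\ref{not-f}.
Then
\[
X:=\Spec k[x,y,z,w,t]/(t^p-f)
\]
is a normal affine fourfold which is Gorenstein, $\Q$-factorial and canonical, and $X$ is not quasi-$F$-split.
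\end{theorem}

\begin{proof}
Proposition~\ref{non-qfs} shows that $X$ is not quasi-$F$-split.
Its hypothesis holds by Proposition~\ref{const-f}~(2) for odd $p$, and is evident for $p=2$.

The projection $\pi\colon X\to\A^4$ forgetting $t$ adjoins a $p$-th root, so it is a finite homeomorphism.
In particular, $X$ is irreducible of dimension four.
Being a hypersurface, $X$ is Gorenstein.
By Proposition~\ref{const-f}~(1), it is smooth away from the origin, and so it is normal by Serre's criterion.
If $D$ is a prime divisor on $X$, then $\pi(D)$ is the zero set of a polynomial $a\in k[x,y,z,w]$.
The divisor of $a$ on $X$ has support $\pi^{-1}(\pi(D))=D$, so it is a positive multiple of $D$.
Hence $X$ is $\Q$-factorial.

It remains to show that $X$ is canonical.
We adapt the usual argument with logarithmic forms which shows that simple normal crossing pairs are log canonical.
The canonical sheaf of $X$ is generated by the Poincar\'e residue $\omega$ of
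\[
\frac{dx\wedge dy\wedge dz\wedge dw\wedge dt}{f-t^p}.
\]
Let $Y\to X$ be a birational morphism from a normal variety, and let $E$ be a prime divisor on $Y$, with local ring $\cO$ and valuation $v$.
The discrepancy of $E$ is the order $\ord_E(\omega)$ of the rational $4$-form $\omega$ along $E$, and we must show that it is non-negative.
If the center of $E$ is not the origin, this holds because $\omega$ is a regular form on the smooth locus of $X$.
So we may assume that $v$ is positive on $x,y,z,w,t$.

From now on, we use only the degree $r$ of $f$ and Proposition~\ref{const-f}~(1).
We may therefore permute $x,y,z,w$ so that $x$ has the smallest valuation among them.
Put
\[
(u_1,u_2,u_3):=(y/x,z/x,w/x),\qquad h:=f(1,u_1,u_2,u_3).
\]
These elements lie in $\cO$, and $t^p=x^rh$ on $X$.
In the coordinates $(x,u_1,u_2,u_3,t)$ on $\{x\neq0\}\subseteq\A^5$, the $5$-form above is
\[
\frac{x^3\,dx\wedge du_1\wedge du_2\wedge du_3\wedge dt}{x^rh-t^p}.
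\]
The derivative of its denominator with respect to $x$ is $rx^{r-1}h$, which is not identically zero on $X$ since $p\nmid r$.
Taking the residue, we obtain
\begin{equation}\label{eq-omega}
\omega=\frac{t\,x^{4-r}}{r}\,\eta,\qquad\text{where}\quad
\eta:=\frac{du_1\wedge du_2\wedge du_3}{h}\wedge\frac{dt}{t}.
\end{equation}

We claim that $\ord_E(\eta)\geq-1$.
Let $\varpi$ be a uniformizer of $\cO$.
Since $Y$ is smooth at the generic point of $E$, the module $\Omega_{\cO/k}$ is free of rank four.
Consider the module of rational $1$-forms
\[
L:=\Omega_{\cO/k}+\cO\,\frac{d\varpi}{\varpi}.
\]
It contains $db/b$ for every nonzero rational function $b$, since $b$ is a unit times a power of $\varpi$.
As $d\varpi\wedge d\varpi=0$, a wedge product of four elements of $L$ has at most a simple pole along $E$.
So it is enough to write $\eta$ as such a product.
By Proposition~\ref{const-f}~(1), the surface $\{f=0\}\subseteq\mathbb{P}^3$ is smooth, so $h$ and its partial derivatives generate the unit ideal of $k[u_1,u_2,u_3]$.
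One of them is therefore a unit in the local ring $\cO$.
If $h$ is a unit, then $\eta$ already has the required form.
If, say, $\partial h/\partial u_1$ is a unit, then we write
\[
\eta=\Bigl(\frac{\partial h}{\partial u_1}\Bigr)^{-1}\frac{dh}{h}\wedge du_2\wedge du_3\wedge\frac{dt}{t}.
\]
This proves the claim.

By \eqref{eq-omega} and the claim, $\ord_E(\omega)\geq v(tx^{4-r})-1$, so it suffices to check that the integer $v(tx^{4-r})$ is positive.
If $p$ is odd, then $r=4$ and $v(t)>0$.
If $p=2$, then $r=5$ and $(t/x)^2=x^3h$, so $v(t/x)>0$.
Hence $X$ is canonical.
\end{proof}

\end{document}
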